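\documentclass[aps,twocolumn,amssymb]{revtex4}
\usepackage{amsmath,bm}
\begin{document}
\title{Heterogeneous bosonic clusters with contact forces in two dimensions:\\
Exact scaling laws in the particle number and in the mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The ground state of $N$ ideal bosons of mass $M$, bound to one impurity of
mass $m$ by zero-range forces in two dimensions, is studied for all $N$ and
all mass ratios. Two exact monotonicity laws are derived from the Skorniakov
Ter-Martirosian equation, one in the particle number and the other in the
mass ratio. Together with variational bounds, they prove that the binding
energy, in units of that of the dimer, is asymptotic to a positive constant
times $N^{1+M/m}$ at large $N$, and to a positive constant times
$(M/m)^{N-1}$ at large mass ratio. In particular, the binding energy of the
`3+1' tetramer grows quadratically with the mass ratio. Explicit two-sided
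bounds cover the whole range of both parameters. The separation energy and
the momentum distribution of large clusters are also obtained.
\end{abstract}
\maketitle

\section{Introduction}

In two dimensions (2D), the zero-range model of Bethe and Peierls
\cite{Bet35} is free of the Thomas collapse, and the energy of a bosonic
cluster is a universal multiple of the dimer energy \cite{Bru79}. For $N$
identical bosons this multiple grows exponentially with $N$. The growth rate
was predicted in Refs.~\cite{Raj99,Ham04}, tested numerically in
Ref.~\cite{Baz18}, and recently proved by Frank and Seiringer \cite{Fra26}
(see also Ref.~\cite{Li26}).

Less is known about the `$N+1$' system, where $N$ bosons of mass $M$ interact
with one impurity of mass $m$ but not with each other. Its ground-state
energy is denoted by $-B_N$, so that $B_1$ is the binding energy of the
dimer. The trimer has been studied as a function of the mass ratio in
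Refs.~\cite{Pri10,Bel13}, where the Born-Oppenheimer approximation gives a
Coulomb-like spectrum for heavy bosons. In Ref.~\cite{Pri11}, Pricoupenko
derived the zero-range integral equations for any particle number and
computed the `3+1' ground state numerically as a function of $M/m$. For equal
masses, the values $B_2/B_1=2.3896(1)$ and $B_3/B_1=4.1364(2)$ of
Ref.~\cite{Gui20} refine those of Ref.~\cite{Bro06}.

For arbitrary $N$, the general stability estimates \cite{Del94,Dim04} bound
$B_N$ by an exponential of the number of interacting pairs. Lemma 1 of
Ref.~\cite{Fra26}, if transposed to this system, would give a power law with
a non-optimal exponent. A large-$N$ theory exists for fermions bound by a
light atom \cite{Giv23}, but the growth law of the bosonic clusters does not
appear to have been determined.

This law is obtained in the present paper. With the notation
\begin{equation}
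\alpha=\frac{M}{m},\qquad s=1+\alpha,\qquad y=\frac{\alpha}{s},
\end{equation}
it is proved that the limits
\begin{align}
C(\alpha)&=\lim_{N\to\infty}\frac{B_N}{B_1\,N^{1+\alpha}},
\label{eq:mainN}\\
c_N&=\lim_{\alpha\to\infty}\frac{B_N}{B_1\,\alpha^{N-1}}
\label{eq:mainalpha}
\end{align}
exist and are finite and positive, for every $\alpha>0$ and every $N$
respectively. Moreover, for all $N\ge2$ and $\alpha>0$,
\begin{align}
\Big(\frac{N}{4s}\Big)^{s}&\le\frac{B_N}{B_1}\le
\Big(\frac{4e^2N}{s}\Big)^{s}&&(N\ge s),\label{eq:unif1}\\
\Big(\frac{s}{3N}\Big)^{N-1}&\le\frac{B_N}{B_1}\le
\Big(\frac{4es}{N}\Big)^{N-1}&&(N\le s).\label{eq:unif2}
\end{align}
The recoil of the impurity thus turns the linear law $B_N=NB_1$ of a static
scatterer into a power law whose exponent varies continuously with the mass
ratio.

Section~\ref{sec:model} defines the model and states the known results that
are used. The two monotonicity laws, which bound $B_N$ from above, are
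derived in Sec.~\ref{sec:mono}. Lower bounds with the same exponents are
constructed in Sec.~\ref{sec:var}. In Sec.~\ref{sec:laws},
Eqs.~(\ref{eq:mainN})--(\ref{eq:unif2}) are deduced, along with their
consequences for large clusters and for the tetramer. A two-body calculation
is left to the Appendix.

Units are such that $\hbar=2M=1$. Norms in momentum space are taken with the
measure $d^2k$, and $\gamma$ is Euler's constant.

\section{Contact forces in the `$N+1$' problem}
\label{sec:model}

\subsection{$\mathbf k$ representation}

At total momentum $\mathbf Q$, a state is a symmetric function of the boson
momenta $\mathbf k_1,\dots,\mathbf k_N$. The kinetic energy and the free
Green's function at energy $-B<0$ are
\begin{equation}
H_0=\sum_{i=1}^Nk_i^2+\alpha\Big(\mathbf Q-\sum_{i=1}^N\mathbf k_i\Big)^2,
\quad G=\frac1{B+H_0}.
\end{equation}
A source amplitude $f$ is a symmetric function of $N-1$ momenta. It generates
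the wave function
\begin{equation}
(Jf)(\mathbf k_1,\dots,\mathbf k_N)
=G\sum_{j=1}^Nf(\{\mathbf k_i\}_{i\ne j}).
\label{eq:J}
\end{equation}
The contact condition is encoded in the Skorniakov Ter-Martirosian (STM)
operator \cite{Sko57,Pri11}
\begin{equation}
\Phi_N(B,\mathbf Q)=\ln\frac{D}{B_1}-\sum_{j=1}^{N-1}X_j,
\label{eq:Phi}
\end{equation}
where
\begin{equation}
X_jf=\frac s\pi\int d^2q\;G(\mathbf k_1,\dots,\mathbf k_{N-1},\mathbf q)\,
f(\mathbf k_j\to\mathbf q).
\label{eq:X}
\end{equation}
Here $D(\mathbf k_1,\dots,\mathbf k_{N-1})$ is the minimum of $1/G$ over the
last momentum $\mathbf q$, so that $1/G=D+s(\mathbf q-\mathbf q_0)^2$ for
some $\mathbf q_0$. The argument $\mathbf Q$ is omitted when it vanishes. In
that case
\begin{equation}
D=B+K+yP^2,\quad K=\sum_{i<N}k_i^2,\quad \mathbf P=\sum_{i<N}\mathbf k_i .
\label{eq:D}
\end{equation}
Each $X_j$ has a positive symmetric kernel. It is a bounded operator by
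Hilbert's inequality, since $G\le1/(k_j^2+q^2)$.

The zero-range Hamiltonian $H_N(\mathbf Q)$ is the self-adjoint operator
constructed in Refs.~\cite{Del94,Gri22}. Its form domain consists of the
states $\Psi=\varphi+Jf$ for which $\langle\varphi|H_0|\varphi\rangle$ and
$\langle f|\ln D|f\rangle$ are finite, and for any $B>0$
\begin{equation}
\langle\Psi|H_N+B|\Psi\rangle=\langle\varphi|H_0+B|\varphi\rangle
+\frac{\pi N}{s}\langle f|\Phi_N|f\rangle .
\label{eq:form}
\end{equation}
Three standard consequences are needed. First, $H_N\ge-B$ if and only if
$\Phi_N(B)\ge0$. A dilation of the momenta transforms $\Phi_N(B)$ into
$\Phi_N(1)+\ln B$, and therefore
\begin{equation}
\inf_{\|f\|=1}\langle f|\Phi_N(B)|f\rangle=\ln\frac{B}{B_N}
\quad\text{for all }B>0.
\label{eq:inf}
\end{equation}
Second, by Galilean invariance,
\begin{equation}
H_N(\mathbf Q)\ge-B_N+\frac{\alpha Q^2}{1+N\alpha}.
\label{eq:Galileo}
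\end{equation}
Third, when $-B$ lies below the spectrum of $H_N(\mathbf Q)$, the operator
$\Phi_N(B,\mathbf Q)$ is invertible and
\begin{equation}
\begin{split}
&[H_N(\mathbf Q)+B]^{-1}u=Gu+J\xi,\\
&\Phi_N(B,\mathbf Q)\,\xi=\frac s\pi\int d^2q\,(Gu)(\cdot\,,\mathbf q).
\end{split}
\label{eq:resolvent}
\end{equation}

\subsection{Link with finite range forces}
\label{sec:finite}

The following case of the theorem of Griesemer and Hofacker \cite{Gri22} is
used. There is a family of attractive Gaussian boson-impurity potentials of
range $\epsilon$, independent of $N$, such that the Hamiltonians
$H_N^\epsilon$ converge to $H_N$ in the norm resolvent sense as
$\epsilon\to0$, with a lower bound uniform in $\epsilon$. In particular the
binding energies $B_N^\epsilon$ tend to $B_N$. The convergence also holds in
the center-of-mass frame, because the resolvents are continuous in
$\mathbf Q$.

Let $\Psi_0$ be a product of identical Gaussians in the positions of all the
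particles. The bosons are independent once the path of the impurity is given.
Hence, by the Feynman-Kac formula,
$Z_N=\langle\Psi_0|e^{-tH_N^\epsilon}|\Psi_0\rangle$ is the $N$th moment of a
positive functional of this path, as in the moving catalyst model of
Ref.~\cite{Gar06}. The Cauchy-Schwarz inequality gives
$Z_N^2\le Z_{N-1}Z_{N+1}$. Since $\Psi_0$ and the kernel of
$e^{-tH_N^\epsilon}$ are strictly positive, $t^{-1}\ln Z_N\to B_N^\epsilon$
as $t\to\infty$. Thus $B_N^\epsilon$ is convex in $N$, with $B_0^\epsilon=0$.
In the zero-range limit, the separation energies $S_N=B_N-B_{N-1}$ satisfy
\begin{equation}
B_1=S_1\le S_2\le S_3\le\dots
\label{eq:convex}
\end{equation}

By the Hunziker-van Winter-Zhislin theorem \cite{Ree78}, $H_N^\epsilon$ has
no essential spectrum below $-B^\epsilon_{N-1}$ in the center-of-mass frame.
Norm resolvent convergence transfers this property to $H_N$. As $S_N>0$, the
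energy $-B_N$ is an eigenvalue. At $B=B_N$ both terms on the right side of
Eq.~\eqref{eq:form} are non-negative, so a ground state has the form
\begin{equation}
\Psi=Jf,\qquad\Phi_N(B_N)f=0,\qquad\|f\|=1 .
\label{eq:STM}
\end{equation}

\section{Two monotonicity laws}
\label{sec:mono}

In this section and the next one, $N\ge2$.

\subsection{Removal of one boson}

The first law comes from evaluating the norm of the state \eqref{eq:STM} in
two ways.

By Eq.~\eqref{eq:inf}, the function
$\langle f|\Phi_N(B)|f\rangle-\ln(B/B_N)$ is non-negative and vanishes at
$B=B_N$. Its derivative at this point is thus zero. Using $\partial_BG=-G^2$
and $1/D=(s/\pi)\int d^2q\,G^2$, one finds
\begin{multline}
\frac1{B_N}=\langle f|\partial_B\Phi_N|f\rangle\\
=\frac s\pi\int d^{2N}k\;G^2f^*(\{\mathbf k_i\}_{i\ne N})
\sum_{j=1}^Nf(\{\mathbf k_i\}_{i\ne j}).
\end{multline}
By Bose symmetry the integral equals $\|\Psi\|^2/N$. Hence
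\begin{equation}
\|\Psi\|^2=\frac{\pi N}{sB_N}.
\label{eq:contact}
\end{equation}
This is the 2D adiabatic relation for the contact \cite{Tan08,Wer12}, applied
to a state whose only energy scale is $B_1$.

Now the momentum $\mathbf k_N=\mathbf k$ of one boson is held fixed, and one
sets $\Psi_{\mathbf k}=\Psi(\cdot\,,\mathbf k)$ and
$f_{\mathbf k}=f(\cdot\,,\mathbf k)$. As a function of the other momenta, $G$
is the Green's function $G'$ of $N-1$ bosons and the impurity, with the
parameters $B'=B_N+k^2$ and $\mathbf Q'=-\mathbf k$. Let $J'$ be the
corresponding operator \eqref{eq:J}. Isolating the term $j=N$ in
Eq.~\eqref{eq:J} gives
\begin{equation}
\Psi_{\mathbf k}=G'f+J'f_{\mathbf k}.
\end{equation}
Similarly, one evaluates the STM equation \eqref{eq:STM} at
$\mathbf k_{N-1}=\mathbf k$ and isolates the term $X_{N-1}$:
\begin{equation}
\Phi_{N-1}(B',\mathbf Q')f_{\mathbf k}
=\frac s\pi\int d^2q\,(G'f)(\cdot\,,\mathbf q).
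\end{equation}
These are the two lines of Eq.~\eqref{eq:resolvent} for $N-1$ bosons, with
$u=f$ and $\xi=f_{\mathbf k}$. That formula applies because $B'>B_{N-1}$.
Therefore, for almost every $\mathbf k$,
\begin{equation}
\Psi_{\mathbf k}=\big[H_{N-1}(-\mathbf k)+B_N+k^2\big]^{-1}f .
\label{eq:pull}
\end{equation}
Equation~\eqref{eq:pull} is a zero-range analog of the pull-through formula
of field theory \cite{Fro74}. With Eq.~\eqref{eq:Galileo}, it implies
\begin{equation}
\|\Psi_{\mathbf k}\|\le\frac1{S_N+\theta_Nk^2},\quad
\theta_N=\frac{1+N\alpha}{1+(N-1)\alpha}.
\label{eq:pointwise}
\end{equation}
Squaring and integrating over $\mathbf k$ gives
$\|\Psi\|^2\le\pi/(\theta_NS_N)$. Comparison with Eq.~\eqref{eq:contact}
yields the first law:
\begin{equation}
B_N-B_{N-1}\le\frac{s}{\theta_N}\,\frac{B_N}{N}.
\label{eq:law1}
\end{equation}
When $1+N\alpha>\alpha^2$, it can be rearranged as
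\begin{equation}
\frac{B_N}{N}\le\frac{1+N\alpha}{1+N\alpha-\alpha^2}\;\frac{B_{N-1}}{N-1}.
\label{eq:ratio}
\end{equation}

\subsection{Change of the mass ratio}

For the second law, the STM operators of two mass ratios $\alpha_0<\alpha$
are compared at the same values of $B$ and $B_1$. With $A=B+K+q^2$ and
$\mathbf p=\mathbf P+\mathbf q$, the kernel of $X_j$ is $\Gamma_y/\pi$, where
\begin{equation}
\Gamma_y=sG=\frac1{(1-y)A+yp^2}.
\end{equation}
Its derivative $\partial_y\Gamma_y=(A-p^2)\Gamma_y^2$ changes sign, but the
positive part, denoted by $(\cdot)_+$, can be integrated exactly. In terms of
$\mathbf u=\mathbf q+y\mathbf P$,
\begin{equation}
\partial_y\Gamma_y=\frac{c-2\mathbf u\cdot\mathbf P}{(u^2+d)^2},
\end{equation}
with $c=D-(1-y)P^2$ and $d=(1-y)D$. Integrating first over the component of
$\mathbf u$ perpendicular to $\mathbf P$, one obtains
\begin{align}
\int\frac{d^2q}{\pi}\,(\partial_y\Gamma_y)_+
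&=\frac12\int_{-\infty}^{\infty}du_1\,
\frac{(c-2Pu_1)_+}{(u_1^2+d)^{3/2}}\nonumber\\
&=\frac{c+\sqrt{c^2+4dP^2}}{2d}=\frac1{1-y}.
\end{align}
The last step uses $\sqrt{c^2+4dP^2}=D+(1-y)P^2$. The result does not depend
on the momenta. Since $1-y=1/s$, integration from $y_0$ to $y$ gives
\begin{equation}
\int\frac{d^2q}{\pi}\,(\Gamma_y-\Gamma_{y_0})_+\le\ln\frac{s}{s_0}.
\label{eq:row}
\end{equation}
This kernel is symmetric under $\mathbf k_j\leftrightarrow\mathbf q$. For a
normalized $f\ge0$, the inequality $2ff'\le f^2+f'^2$ with
$f'=f(\mathbf k_j\to\mathbf q)$ then shows that $\langle f|X_j|f\rangle$
increases by at most $\ln(s/s_0)$ between $\alpha_0$ and $\alpha$. The
function $D$ of Eq.~\eqref{eq:D} is non-decreasing in $y$. Hence
\begin{equation}
\langle f|\Phi_N|f\rangle_{\alpha}\ge
\langle f|\Phi_N|f\rangle_{\alpha_0}-(N-1)\ln\frac s{s_0}.
\end{equation}
The infimum in Eq.~\eqref{eq:inf} can be restricted to $f\ge0$, because
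replacing $f$ by $|f|$ does not raise $\langle f|\Phi_N|f\rangle$. This
proves the second law:
\begin{equation}
\frac{B_N}{B_1\,(1+\alpha)^{N-1}}\ \text{ is non-increasing in }\alpha .
\label{eq:law2}
\end{equation}

\section{Variational bounds}
\label{sec:var}

\subsection{Large number of bosons}

Let $\psi(\mathbf x,\mathbf z)$ be a real normalized state of one boson at
$\mathbf x$ and the impurity at $\mathbf z$. It is factorized as
$\psi=\chi(\mathbf z)\phi_{\mathbf z}(\mathbf x)$, with
$\chi^2=\int d^2x\,\psi^2$. The trial state, of Jastrow type \cite{Jas55}, is
\begin{equation}
\Psi=\chi(\mathbf z)\prod_{i=1}^N\phi_{\mathbf z}(\mathbf x_i),
\end{equation}
and it is set to zero where $\chi=0$.

Consider first the finite range model, with $\psi$ of finite kinetic energy.
The orbital $\phi_{\mathbf z}$ is real and normalized, so it is orthogonal to
$\nabla_{\mathbf z}\phi_{\mathbf z}$. All cross terms in the kinetic energy
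of the impurity then vanish:
\begin{equation}
\|\nabla_{\mathbf z}\Psi\|^2=\|\nabla\chi\|^2
+N\int d^2z\,\chi^2\|\nabla_{\mathbf z}\phi_{\mathbf z}\|^2 .
\end{equation}
The other terms of the energy are $N$ times their two-body values.
Consequently,
\begin{equation}
-B_N^\epsilon\le N\langle\psi|H_1^\epsilon|\psi\rangle
-(N-1)\alpha\|\nabla\chi\|^2,
\label{eq:Jastrow}
\end{equation}
where $H_1^\epsilon$ includes the center-of-mass motion.

The same inequality holds in the zero-range model for any real normalized
$\psi$ in the form domain of $H_1$. Indeed, for a large constant $\lambda$,
the real states
$\psi_\epsilon=(H_1^\epsilon+\lambda)^{-1/2}(H_1+\lambda)^{1/2}\psi$
converge to $\psi$, and their energies converge to that of $\psi$. The
associated functions $\chi_\epsilon$ converge to $\chi$ in norm, so that
$\liminf\|\nabla\chi_\epsilon\|\ge\|\nabla\chi\|$. One can thus take the
limit $\epsilon\to0$ in Eq.~\eqref{eq:Jastrow}.

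In the spirit of Feynman's treatment of the polaron \cite{Fey55}, $\psi$ is
built with an auxiliary harmonic potential $W=\omega^2z^2/(4\alpha)$ acting
on the impurity. The lowest eigenvalue of $-(N-1)\alpha\Delta_{\mathbf z}+NW$
is $\omega\sqrt{N(N-1)}$. Applying this to $\chi$ in
Eq.~\eqref{eq:Jastrow} gives
\begin{equation}
-B_N\le N\langle\psi|H_1+W|\psi\rangle-\omega\sqrt{N(N-1)} .
\end{equation}
For any $\rho>0$, define
\begin{equation}
\nu=B_1\Big(1+\frac{e^{-\gamma}\rho}{2s}\Big)^{\alpha},\qquad
\omega=\rho\nu .
\label{eq:nu}
\end{equation}
The Appendix exhibits a real normalized state such that
\begin{equation}
\langle\psi|H_1+W|\psi\rangle\le\omega-\nu .
\label{eq:twobody}
\end{equation}
Since $N-\sqrt{N(N-1)}\le N/(2N-1)$, it follows that
$B_N\ge N\nu[1-\rho/(2N-1)]$. The choice $\rho=y(2N-1)$ gives
\begin{equation}
\frac{B_N}{B_1}\ge\frac Ns
\left[1+\frac{e^{-\gamma}\alpha}{s^2}\Big(N-\frac12\Big)\right]^{\alpha}.
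\label{eq:low1}
\end{equation}

\subsection{Heavy bosons}

For large mass ratios, a better bound follows from Eq.~\eqref{eq:inf} with
$B=1$ and the normalized amplitude $f\propto e^{-T/2}$, where $T=K+yP^2$. The
quadratic form $T$ has $2(N-1)$ real variables, so its mean value is $N-1$.
By concavity, $\langle f|\ln D|f\rangle\le\ln N$.

To evaluate $X_j$, let $K'$ and $\mathbf P'$ be the sums of
Eq.~\eqref{eq:D} without $\mathbf k_j$. With $\ell=\alpha/(1+2\alpha)$, set
$T'=K'+\ell P'^2$, $\bm\kappa=\mathbf k_j+\ell\mathbf P'$ and
$\bm\kappa'=\mathbf q+\ell\mathbf P'$. Then
\begin{equation}
\begin{split}
H_0&=T'+s(\kappa^2+\kappa'^2+2y\,\bm\kappa\cdot\bm\kappa'),\\
T&=T'+(1+y)\kappa^2 .
\end{split}
\end{equation}
In the variables $a_\pm=(1+y)|\bm\kappa\pm\bm\kappa'|^2/4$, one finds
\begin{multline}
\langle f|X_j|f\rangle=\frac2{1+y}\int_0^\infty\!\!da_+\int_0^\infty\!\!da_-\,
e^{-a_+-a_-}\\
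\times\left\langle\Big[a_++\frac{1+T'+2a_-/(1+y)}{2s}\Big]^{-1}\right\rangle .
\end{multline}
The average is over the other $N-2$ momenta with the weight $e^{-T'}$, so
$\langle T'\rangle=N-2$. Jensen's inequality in $T'$ and $a_-$, together with
$0<y<1$, gives
\begin{equation}
\langle f|X_j|f\rangle\ge I\Big(\frac{N+1}{2s}\Big),\quad
I(\zeta)=\int_0^\infty\frac{da\,e^{-a}}{a+\zeta}.
\end{equation}
Integration by parts shows that $I(\zeta)$ is the mean of $\ln(1+a/\zeta)$
with the weight $e^{-a}$. This function is convex in $\ln a$, whose mean is
$-\gamma$. Thus
\begin{equation}
I(\zeta)\ge\ln(1+e^{-\gamma}/\zeta),
\label{eq:I}
\end{equation}
and Eq.~\eqref{eq:inf} yields
\begin{equation}
\frac{B_N}{B_1}\ge\frac1N\Big(1+\frac{2e^{-\gamma}s}{N+1}\Big)^{N-1}.
\label{eq:low2}
\end{equation}

\section{Scaling laws}
\label{sec:laws}

\subsection{Large clusters}

In terms of Euler's gamma function, define
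\begin{equation}
R_N=\frac{B_N}{NB_1}\,
\frac{\Gamma(N+1+1/\alpha-\alpha)}{\Gamma(N+1+1/\alpha)} .
\end{equation}
Equation~\eqref{eq:ratio} states that $0<R_N\le R_{N-1}$ as soon as
$N>\alpha-1/\alpha$. The sequence $R_N$ therefore converges. The ratio of
gamma functions is asymptotic to $N^{-\alpha}$, so the limit
\eqref{eq:mainN} exists and equals $\lim R_N$. It is positive by
Eq.~\eqref{eq:low1}:
\begin{equation}
\frac1s\Big(\frac{e^{-\gamma}\alpha}{s^2}\Big)^{\alpha}\le C(\alpha)\le R_N,
\label{eq:C}
\end{equation}
for every $N\ge1$ such that $N+1>\alpha-1/\alpha$. This proves
Eq.~\eqref{eq:mainN}.

For a heavy impurity, Eq.~\eqref{eq:C} with $N=1$ gives the non-analytic
behavior $C(\alpha)=1+\alpha\ln\alpha+O(\alpha)$. For equal masses,
$R_N=B_N/[N(N+1)B_1]$ is non-increasing from $R_1=1/2$, and
\begin{equation}
\frac{B_N}{B_1}\le\frac{N(N+1)}2\qquad(M=m).
\label{eq:equal}
\end{equation}
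The numerical energies of Ref.~\cite{Gui20} correspond to $R_2\simeq0.398$
and $R_3\simeq0.345$, in agreement with this monotonicity. With the last
value, Eq.~\eqref{eq:C} reads $0.070<C(1)<0.345$.

The separation energy follows from convexity. For $0<\delta<1$, let $N'$ be
the integer part of $(1-\delta)N$. Equation~\eqref{eq:convex} gives
$S_N\ge(B_N-B_{N'})/(N-N')$, so that by Eq.~\eqref{eq:mainN}
\begin{equation}
\liminf_{N\to\infty}\frac{NS_N}{B_N}\ge\frac{1-(1-\delta)^s}{\delta}.
\end{equation}
The right side tends to $s$ as $\delta\to0$, while $NS_N/B_N\le s$ by
Eq.~\eqref{eq:law1}. The first law is thus asymptotically an equality, and
\begin{equation}
S_N\sim(1+\alpha)\,C(\alpha)\,B_1N^{\alpha}\qquad(N\to\infty).
\label{eq:SN}
\end{equation}

This saturation fixes the momentum distribution of a boson in the
center-of-mass frame, $n(\mathbf k)=\|\Psi_{\mathbf k}\|^2/\|\Psi\|^2$.
Equations \eqref{eq:contact} and \eqref{eq:pointwise} give
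\begin{equation}
n(\mathbf k)\le\frac{sB_N}{\pi N}\,\frac1{(S_N+\theta_Nk^2)^2}.
\end{equation}
The integral of the left side is 1. That of the right side is
$sB_N/(N\theta_NS_N)$, which tends to 1. Since also $\theta_N\to1$,
\begin{equation}
\lim_{N\to\infty}\int d^2k\,
\left|n(\mathbf k)-\frac{S_N}{\pi(S_N+k^2)^2}\right|=0 .
\end{equation}
Each boson of a large cluster therefore has the momentum distribution of a
particle bound to a static contact scatterer with the energy $-S_N$. The
width of this distribution grows as $N^{M/(2m)}$.

\subsection{Large mass ratio and heteronuclear tetramers}

By Eq.~\eqref{eq:law2}, $B_N/(B_1s^{N-1})$ has a limit as $\alpha\to\infty$.
It is bounded from below with Eq.~\eqref{eq:low2}, and from above by its
value at $\alpha=1$, where Eq.~\eqref{eq:equal} applies:
\begin{equation}
\frac1N\Big(\frac{2e^{-\gamma}}{N+1}\Big)^{N-1}\le c_N\le\frac{N(N+1)}{2^N}.
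\label{eq:cN}
\end{equation}
This proves Eq.~\eqref{eq:mainalpha}. For $N=2$, the linear growth agrees
with the Born-Oppenheimer picture of Refs.~\cite{Pri10,Bel13}.

For $N=3$, these results control both ends of the tetramer branch computed in
Ref.~\cite{Pri11}. For heavy bosons, $B_3\sim c_3B_1(M/m)^2$, and
\begin{equation}
\frac13\Big(1+\frac{e^{-\gamma}s}2\Big)^2\le\frac{B_3}{B_1}\le\frac32s^2
\qquad(\alpha\ge1).
\end{equation}
For $\alpha<1+\sqrt2$, Eqs.~\eqref{eq:convex} and \eqref{eq:ratio} give
\begin{equation}
3\le\frac{B_3}{B_1}\le
\frac{3(1+2\alpha)(1+3\alpha)}{(1+2\alpha-\alpha^2)(1+3\alpha-\alpha^2)},
\end{equation}
so that $B_3/B_1=3+O(\alpha^2)$ for a heavy impurity.

\subsection{Uniform bounds}

The lower bound in Eq.~\eqref{eq:unif1} follows from Eq.~\eqref{eq:low1},
using $N-1/2\ge N/2$, $y^\alpha\ge1/e>1/4$ and $e^{-\gamma}/2>1/4$. The lower
bound in Eq.~\eqref{eq:unif2} follows from Eq.~\eqref{eq:low2}, using
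$N\le2^{N-1}$, $N+1\le3N/2$ and $e^{-\gamma}>1/2$.

The upper bounds are obtained by applying the two laws alternately. Let
$\beta(N,s)=B_N/B_1$. By Eqs.~\eqref{eq:convex} and \eqref{eq:ratio},
$\beta(N,s)\to N$ as $s\to1$, so both laws extend to $s=1$ with
$\beta(N,1)=N$. As $\theta_N\ge1$, the first law implies
\begin{equation}
\beta(N,s)\le\frac{N}{N-s}\,\beta(N-1,s)\qquad(N>s).
\label{eq:step}
\end{equation}
For $N\ge3$, adding the $N$th boson at $s=(N-1)/2$ multiplies $\beta$ by at
most 2. By the second law, raising $s$ to $N/2$ then multiplies it by at most
$[N/(N-1)]^{N-1}<e$. Starting from $\beta(2,1)=2$, induction gives
$\beta(N,N/2)\le(2e)^{N-1}$. One more use of the second law yields
\begin{equation}
\beta(N,s)\le\Big(\frac{4es}{N}\Big)^{N-1}\qquad(2\le N\le2s),
\label{eq:zigzag}
\end{equation}
which completes the proof of Eq.~\eqref{eq:unif2}.

The function $(4es/N)^N$ increases with $N$ for $N\le2s$. The right side of
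Eq.~\eqref{eq:zigzag} is thus at most $(2e)^{2s-1}$, which proves
Eq.~\eqref{eq:unif1} for $s\le N\le2s$. For $N>2s$, Eq.~\eqref{eq:step} is
iterated from the integer part $N_0$ of $2s$. The first factor is at most 2,
and the others satisfy
\begin{equation}
\sum_{j=N_0+2}^N\ln\frac{j}{j-s}\le\int_{N_0+1}^N\frac{s\,dx}{x-s}
\le s\ln\frac Ns .
\end{equation}
Hence $\beta(N,s)\le(2e)^{2s}(N/s)^s$, and Eq.~\eqref{eq:unif1} is proved.

\section{CONCLUSIONS}

The ground-state energy of the 2D `$N+1$' bosonic problem has been shown to
obey two exact power laws, $N^{1+M/m}$ at large particle number and
$(M/m)^{N-1}$ at large mass ratio. The crossover takes place at $N\sim M/m$.
Each law results from a monotonicity property of the STM equation and from a
variational bound with the same exponent. For large clusters, the separation
energy and the limiting momentum distribution follow as well.

The prefactors $C(\alpha)$ and $c_N$ are bounded in Eqs.~\eqref{eq:C} and
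\eqref{eq:cN}, but they have not been obtained in closed form, and the rates
of convergence are not known. Since both limits are approached monotonically,
further few-body calculations, for instance by the method of
Ref.~\cite{Baz18}, would improve the upper bounds directly. In a planar
atomic waveguide, these laws can apply only while the kinetic energies of the
atoms remain below the transverse excitation energy. A repulsion between the
bosons weakens the binding \cite{Gui20}, and its effect on large clusters is
an open question.

\appendix*

\section{TWO-BODY STATE WITH A TRAPPED IMPURITY}

This appendix proves Eq.~\eqref{eq:twobody}. Define
\begin{equation}
\begin{split}
L&=H_1+W-\omega+\nu,\\
L_0&=-\Delta_{\mathbf x}-\alpha\Delta_{\mathbf z}+W-\omega+\nu .
\end{split}
\end{equation}
It is enough to find a real $\psi\neq0$ such that
$\langle\psi|L|\psi\rangle\le0$.

Let $\chi_0$ be the normalized ground state of
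$-\alpha\Delta_{\mathbf z}+W$. Its energy is $\omega$, and $\chi_0^2$ is a
Gaussian of variance $\alpha/\omega$ in each direction. The state $\psi$ is
chosen as the solution of
$L_0\psi=\chi_0(\mathbf z)\delta(\mathbf x-\mathbf z)$. With the free and
harmonic propagators, $\psi=\int_0^\infty dt\,\psi_t$, where
\begin{equation}
\begin{split}
\psi_t&=\frac{e^{-\nu t}\chi_0(\mathbf z)}{2\pi v_t}
\exp\Big(-\frac{|\mathbf x-e^{-\omega t}\mathbf z|^2}{2v_t}\Big),\\
v_t&=2t+\frac\alpha\omega(1-e^{-2\omega t}).
\end{split}
\end{equation}
Both $\psi$ and $W\psi$ are square integrable.

The singularity of $\psi$ is subtracted with a reference state, as in
Ref.~\cite{Pri11}. Let $\mathbf r=\mathbf x-\mathbf z$,
$\mathbf R=(\alpha\mathbf x+\mathbf z)/s$ and
$\eta=\int_0^\infty dt\,\eta_t$, with
\begin{equation}
\eta_t=\frac{e^{-B_1t}\chi_0(\mathbf R)}{4\pi st}
\exp\Big(-\frac{r^2}{4st}\Big).
\end{equation}
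The state $\eta$ describes a dimer whose center of mass is in the state
$\chi_0$. It belongs to the domains of $H_1$ and $W$, and
$L_0\eta=L\eta+\chi_0\,\delta(\mathbf r)$ as distributions. The difference
$w=\psi-\eta$ therefore satisfies $L_0w=-L\eta$, which is square integrable.
Thus $w$ lies in the domain of $L_0$. On such states the quadratic forms of
$L$ and $L_0$ coincide, by Eq.~\eqref{eq:form} with $f=0$. It follows that
$\langle w|L|\psi\rangle=\langle w|L\eta+L_0w\rangle=0$, and
\begin{multline}
\langle\psi|L|\psi\rangle=\langle L\eta|\psi\rangle
=-\langle L_0w|\psi\rangle\\
=-\int d^2z\,\chi_0(\mathbf z)\,w(\mathbf z,\mathbf z).
\end{multline}
Since $v_t=2st+O(t^2)$, the difference $\psi_t-\eta_t$ is $O(t^{-1/2})$ as
$t\to0$, locally uniformly in the positions. Hence $w$ is continuous, and one
may set $\mathbf x=\mathbf z$ under the integral over $t$. The Gaussian
integral over $\mathbf z$ gives
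\begin{equation}
\langle\psi|L|\psi\rangle=\int_0^\infty\!\frac{dt}{4\pi t}
\left[\frac{e^{-B_1t}}s-\frac{e^{-\nu t}}{1+\alpha h(\omega t)}\right],
\end{equation}
where $h(\tau)=(1-e^{-\tau})/\tau$. The elementary bound
$h(\tau)\le2/(2+\tau)$ implies
\begin{equation}
\frac{s}{1+\alpha h(\tau)}\ge1+\frac{\alpha\tau}{2s+\tau}.
\end{equation}
With $\omega=\rho\nu$, one obtains
\begin{equation}
4\pi s\,\langle\psi|L|\psi\rangle\le
\ln\frac{\nu}{B_1}-\alpha I\Big(\frac{2s}{\rho}\Big).
\end{equation}
By Eqs.~\eqref{eq:nu} and \eqref{eq:I}, the right side is not positive. This
proves Eq.~\eqref{eq:twobody}.

\end{document}
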